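# The Classical Complexity of Single-Entry Estimation for Functions of Sparse Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Hermitian matrices $A$ with $\|A\|\le1$ and at most $s$ nonzero off-diagonal entries per row. Given a continuous function $f$, the single-entry problem is to estimate one entry of $f(A)$ by querying rows of $A$. If $D$ is the approximate degree of $f$, Montanaro and Shao placed the randomized query complexity between roughly $(s/2)^{D/6}$ and $s^D$.

We show that the right exponent is $D/4$. For bounded $f$ and additive error $O(\varepsilon)$, our algorithm takes time $(s-1)^{D/4}/\varepsilon$, up to factors polynomial in $s$ and $D$. It combines forward push, backward push and Monte Carlo sampling, following a recent algorithm for Personalized PageRank. For every $f$, we prove a lower bound with the same exponent and base $\lfloor s/2\rfloor$. With a polynomial slack in the accuracy, we prove one with the exact base $s-1$. As consequences, we obtain the optimal exponents for an entry of a sparse positive definite inverse and for sparse Hamiltonian evolution.

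## 1 Introduction

Many quantities in network analysis and physics are single entries of a function of a sparse matrix. Examples include random-walk probabilities, entries of an inverse, and transition amplitudes of a Hamiltonian. The matrix is often too large to read, so we want algorithms whose cost does not depend on its dimension.

Call a Hermitian matrix *$s$-sparse* if each row has at most $s$ nonzero off-diagonal entries. Throughout, $s\ge3$ and $f\colon[-1,1]\to\mathbb R$ is continuous. In the *single-entry problem*, we are given an $s$-sparse $A$ with $\|A\|\le1$, a source $i$ and a target $j$. We must estimate $f(A)_{ji}$ within additive error $\varepsilon$ with probability at least $2/3$. Let $R_s(f,\varepsilon)$ be the randomized query complexity of this problem.

Montanaro and Shao [MS24, Problem 1.4] asked for the quantum and classical query complexity of this task. Their classical bounds are about a sixth power apart. The focus of this paper is to close that gap.

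### 1.1 Optimality for Every Function

We want bounds that are tight for each $f$ separately. Let $E_d(f)$ be the uniform distance on $[-1,1]$ from $f$ to the polynomials of degree at most $d$. The *approximate degree* is
$$D=\deg_\varepsilon(f)=\min\{d: E_d(f)\le\varepsilon\},$$
and we assume $D\ge1$. For bounded $f$, quantum algorithms need only $(sD/\varepsilon)^{O(1)}$ queries [GSLW19, MS24]. The classical exponent therefore gives the size of the quantum speedup for $f$.

### 1.2 Functions of Sparse Matrices

**Upper bounds.** Enumerating walks of length $D$ takes $O(s^{D-1})$ queries [MS24]. Bounds of order $s^D$ also appear for the dequantized singular value transformation [GL22] and for spectral sums [EHL25]. For a single entry, the standard trick of meeting in the middle gives about $(s-1)^{D/2}$.

**Lower bounds.** By a reduction from Forrelation [AA18], Montanaro and Shao proved that for $s\ge4$,
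$$R_s(f,\varepsilon/4)=\widetilde\Omega\big((s/2)^{(\deg_{2\varepsilon}(f)-1)/6}\big).$$

**Better algorithms for some matrices.** Random walks are efficient when there is little cancellation, as in well-conditioned diagonally dominant systems [AKP19] or powers of matrices with small absolute row sums [AGSS23]. For single-pair Personalized PageRank, Lofgren, Banerjee and Goel [LBG16] combined random walks with backward push. Bertram, Jensen, Thorup, Wang and Yan [BJTWY26] added forward push. They proved that the resulting three-component algorithm, TriPPR, is instance-optimal up to polylogarithmic factors when the size of the graph is unknown.

### 1.3 Main Contributions

The complexity is governed by
$$\Phi_b(f,\varepsilon)=\max_{1\le d\le\deg_\varepsilon(f)}\ \min\Big\{b^{d/2},\ b^{d/4}\,\frac{E_{d-1}(f)}{\varepsilon}\Big\},$$
where an empty maximum is $0$. If $|f|\le1$, then $b^{D/4}\le\Phi_b(f,\varepsilon)\le b^{D/4}/\varepsilon$.

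Write $\lesssim$ and $\gtrsim$ for inequalities up to a factor $(sD)^{O(1)}$ with an absolute exponent. For every $f$ and $\varepsilon$, we prove:

- $R_s(f,2\varepsilon)\lesssim\Phi_{s-1}(f,\varepsilon)$, also as a bound on running time (Theorem 4.1).
- $R_s(f,\varepsilon/2)\gtrsim\Phi_{\lfloor s/2\rfloor}(f,\varepsilon)$ for $s\ge4$ (Theorem 6.1).
- $R_s(f,2\varepsilon)\gtrsim\Phi_{s-1}(f,\,200sD^3\varepsilon)$ (Theorem 7.1).

The first two bounds determine the exponent. The first and third also match in the base, at the price of a polynomial slack in the accuracy. Without that slack, for instance at constant $\varepsilon$, our results leave the base between $\lfloor s/2\rfloor$ and $s-1$.

The slack is harmless in the following cases.

**Corollary 1.1.** *Fix $s\ge3$.*

1. *Fix $\kappa>1$ and let $\mu=\ln(s-1)\big/\ln\frac{\sqrt\kappa+1}{\sqrt\kappa-1}$. For $s$-sparse $S$ with spectrum in $[1/\kappa,1]$, the complexity of estimating an entry of $S^{-1}$ within $\varepsilon$ is, up to factors polylogarithmic in $1/\varepsilon$,*
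$$(1/\varepsilon)^{\max\{\mu/4,\ 2\mu/(\mu+4)\}}.$$
2. *Fix $C\ge4$. The complexity of estimating an entry of $e^{\mathrm itA}$ within $t^{-C}$ is $(s-1)^{t/4+o(t)}$.*

### 1.4 Model

A query returns the positions and values of the nonzero entries of one row. This is equivalent to the oracles of [MS24] up to a factor $O(s)$. We call indices *vertices*, and write $x\sim y$ if $x\ne y$ and $A_{xy}\ne0$.

Running times count exact arithmetic, random choices and dictionary operations at unit cost. An optimal approximating polynomial for $f$ is given in advance.

The lower bounds count only queries. They hold for matrices of dimension $s^{O(D)}$ with at most $s$ nonzero entries per row, including the diagonal.

### 1.5 Technical Perspective

#### 1.5.1 Issues with Existing Algorithms

The main case is the Chebyshev polynomial $T_d$. An entry of $T_d(A)$ is essentially the inner product of $\psi=T_{d/2}(A)e_i$ and $\varphi=T_{d/2}(A)e_j$. Writing these vectors down costs $b^{d/2}$, where $b=s-1$. Sampling individual walks does not avoid this cost, since their signed contributions cancel and the variance is exponential.

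#### 1.5.2 Basic Idea for the TriCheb Algorithm

As in TriPPR, we push forward from $i$, push backward from $j$, and sample in between. Suppose both pushes have radius $a\ge d/4$. Then a further push of radius $d/2-a$ from any vertex $x$ gives $\psi(x)$ and $\varphi(x)$ exactly. If we can sample vertices where these vectors are large, about $1/\varepsilon^2$ samples estimate the inner product. The cost is
$$b^a+b^{d/2-a}/\varepsilon^2,$$
which becomes $b^{d/4}/\varepsilon$ when the three components get equal budgets.

#### 1.5.3 The Difficulty of Signed Entries

For PageRank, the random walk is supplied by the problem. Here we must build one. We use the computed values as conductances and show that the resulting walk returns to its start in polynomial time. This is related to the reductions from sampling to amplitude computation for circuits [BGL22] and gapped ground states [BCGL23]. Our walk needs neither unitary steps nor a spectral gap.

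#### 1.5.4 Understanding the Lower Bounds

Following [BJTWY26], we hide the connections between the forward and backward frontiers. Our graphs are variants of the glued trees of Childs et al. [CCD+03], decorated with hanging trees as in [GHV21]. We refine the random-embedding argument of [CCD+03, FZ03] to reach the birthday bound.

Ordinary glued trees have norm about $b+1$, which is too large to give the right exponent. We fix this in two ways. Section 6 puts a unitary matrix at each vertex and uses the clock construction of [MS24]. Section 7 lengthens the gluing edges until the norm drops to $2\sqrt b$.

#### 1.5.5 Relation to TriPPR

From [BJTWY26] we take the three-component structure, the equal budgets, and the plan of matching them by hiding edges between the frontiers. Their variance bound and their lower bounds rely on nonnegativity, so both need new proofs here. Our bounds are worst-case over $A$, and we do not claim instance-optimality.

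### 1.6 Paper Organization

Section 2 reviews pushing, and Section 3 introduces the random walk. Section 4 combines them into our algorithm. Section 5 analyzes a query game, from which Sections 6 and 7 derive the lower bounds. Appendix A extends the algorithm to general vectors and traces.

## 2 Review of Push Operations

In Sections 2–4, let $b=s-1$. Let $T_t$ and $U_t$ be the Chebyshev polynomials of the first and second kind. Both satisfy $P_{t+1}=2xP_t-P_{t-1}$, with $T_0=U_0=1$, $T_1=x$ and $U_1=2x$. On $[-1,1]$ we have $|T_t|\le1$ and $|U_t|\le t+1$. We use the identity
$$T_{k+l}=2T_kT_l-T_{|k-l|},\tag{1}$$
as is standard in the kernel polynomial method [WWAF06].

### 2.1 Forward and Backward Push

The procedure $\mathrm{Push}(x,r)$ computes $T_t(A)e_x$ for all $t\le r$ by the recurrence. In each step, every vertex with a nonzero value reads its row and passes its contribution to its neighbors. A ball of radius $t$ has at most $1+s(b^t-1)/(b-1)\le3b^t$ vertices, so the time is $O(sb^r)$. Since $A$ is Hermitian, the same procedure serves in both directions.

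### 2.2 Lookups

**Lemma 2.1.** *Let $m/2\le a\le m$. After $\mathrm{Push}(i,a)$, we can compute $(T_t(A)e_i)(x)$ for any vertex $x$ and all $t\le m$ in time $O(sb^{m-a}+m)$.*

*Proof.* The values for $t\le a$ are stored. Run $\mathrm{Push}(x,m-a)$. For $a<t\le m$, equation (1) gives
$$(T_t(A)e_i)(x)=2\langle T_{t-a}(A)e_x,\,T_a(A)e_i\rangle-(T_{2a-t}(A)e_i)(x).$$
We evaluate the inner product over the support of its first argument. ∎

## 3 Guided Random Walks

### 3.1 Basic Idea

Fix $m\ge1$ and unit vectors $u,v$. Put $\psi_t=T_t(A)u$, $\varphi_t=T_t(A)v$ and
$$w(x)=\sum_{t=0}^m\big(|\psi_t(x)|^2+|\varphi_t(x)|^2\big).$$
A *lookup* at $x$ returns $\psi_t(x)$ and $\varphi_t(x)$ for all $t\le m$.

Add an extra vertex $\bot$ and define symmetric conductances
$$c(x,y)=w(x)+w(y)\ \text{ for }x\sim y,\qquad c(x,x)=w(x),\qquad c(x,\bot)=|u(x)|^2+|v(x)|^2.$$
Let $c(x)=\sum_yc(x,y)$, including $y=\bot$. Then $c(x)\ge w(x)$. Since $\sum_xw(x)\le2(m+1)$, we have
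$$Z:=\sum_{x\ne\bot}c(x)\le2+2(m+1)(2s+1)\le10sm.$$

An *excursion* starts at $x$ with probability $c(x,\bot)/2$. It moves from $x$ to $y$ with probability $c(x,y)/c(x)$ and ends on reaching $\bot$. Each step needs one query and at most $s+1$ lookups.

### 3.2 A Poincaré Inequality

For a real function $g$ on the vertices of $A$, let
$$\mathcal E(g)=\sum_{\{x,y\}:\,x\sim y}c(x,y)(g(x)-g(y))^2+\sum_xc(x,\bot)g(x)^2.$$

**Lemma 3.1.** $\sum_xc(x)g(x)^2\le40sm^4\,\mathcal E(g)$.

*Proof.* Let $G=\operatorname{diag}(g)$ and $C=GA-AG$, so that $C_{xy}=(g(x)-g(y))A_{xy}$. The vectors $y_t=G\psi_t$ satisfy
$$y_1=Ay_0+C\psi_0,\qquad y_{t+1}=2Ay_t-y_{t-1}+2C\psi_t.$$
By induction, for $t\ge1$,
$$y_t=T_t(A)y_0+U_{t-1}(A)C\psi_0+2\sum_{k=1}^{t-1}U_{t-1-k}(A)C\psi_k.$$
Thus $\|y_t\|\le\|Gu\|+2m\sum_{k<m}\|C\psi_k\|$ for $t\le m$. Cauchy–Schwarz gives
$$\|G\psi_t\|^2\le(1+4m^3)\Big(\|Gu\|^2+\sum_{k<m}\|C\psi_k\|^2\Big).$$
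Every row of $A$ has Euclidean norm at most $1$, so
$$\|C\psi_k\|^2\le\sum_x\sum_{y\sim x}(g(x)-g(y))^2|\psi_k(y)|^2.$$
Adding the same bounds for $\varphi$ and summing over $t$ yields
$$\sum_xw(x)g(x)^2\le(m+1)(1+4m^3)\,\mathcal E(g)\le10m^4\,\mathcal E(g).\tag2$$

It remains to pass from $w$ to $c$. By definition,
$$\sum_xc(x)g(x)^2=\sum_x\big(c(x,\bot)+w(x)\big)g(x)^2+\sum_x\sum_{y\sim x}w(x)\big(g(x)^2+g(y)^2\big).$$
Since $g(y)^2\le2g(x)^2+2(g(x)-g(y))^2$, this is at most $(3s+1)\sum_xw(x)g(x)^2+2\mathcal E(g)$. Now apply (2). ∎

### 3.3 Approximation Error and Running Time

Fix $l\le m$. For an excursion that visits $X_1,\dots,X_\tau$ before $\bot$, define
$$Y=\sum_{k=1}^\tau\frac{2\,\overline{\varphi_l(X_k)}\,\psi_m(X_k)}{c(X_k)}.\tag3$$

**Lemma 3.2.** *We have $\mathbb E[Y]=\langle\varphi_l,\psi_m\rangle$, $\ \mathbb E|Y|^2\le400s^2m^5$ and $\mathbb E[\tau]\le5sm$.*

*Proof.* Let $P$ be the transition matrix restricted to the vertices $x\ne\bot$ with $c(x)>0$. It is self-adjoint for the inner product weighted by $c$, and $\langle g,(I-P)g\rangle_c=\mathcal E(g)$. By Lemma 3.1, its largest eigenvalue is at most $1-1/(40sm^4)$. Since $P$ is nonnegative, this also bounds its spectral radius. Hence $(I-P)^{-1}=\sum_kP^k$ has norm at most $40sm^4$.

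As row vectors, $c(I-P)=c(\cdot,\bot)$. So the expected number of visits to $x$ is $c(x)/2$. This gives the formula for $\mathbb E[Y]$, and also $\mathbb E[\tau]=Z/2$.

Each term of (3) has modulus at most $w(X_k)/c(X_k)\le1$, so $|Y|^2\le\tau^2\le2\sum_{k=1}^\tau(\tau-k+1)$. By the Markov property,
$$\mathbb E[\tau^2]\le\langle\mathbf 1,(I-P)^{-1}\mathbf 1\rangle_c\le40sm^4Z\le400s^2m^5.\qquad∎$$

## 4 Our TriCheb Algorithm

**Theorem 4.1.** *We can estimate $f(A)_{ji}$ within $2\varepsilon$, with probability at least $2/3$, in time $(sD)^{O(1)}\,\Phi_{s-1}(f,\varepsilon)$.*

### 4.1 Three-Component Structure

We first estimate $T_d(A)_{ji}$ within $\eta\in(0,1]$. We use Section 3 with $u=e_i$ and $v=e_j$.

> **Algorithm 1:** $\mathrm{TriCheb}(i,j,d,\eta)$
>
> 1. Set $m=\lceil d/2\rceil$, $\ l=\lfloor d/2\rfloor$ and $a=\min\{m,\lceil m/2+\log_b(1/\eta)\rceil\}$.
> 2. *Forward push.* Run $\mathrm{Push}(i,a)$.
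> 3. *Backward push.* Run $\mathrm{Push}(j,a)$.
> 4. *Monte Carlo.* If $a=m$, compute $\bar Y=\langle\varphi_l,\psi_m\rangle$ exactly. Otherwise let $\bar Y$ be the average of (3) over $\lceil16000s^2m^5/\eta^2\rceil$ independent excursions, using Lemma 2.1 for the lookups.
> 5. Return $2\bar Y-T_{m-l}(A)_{ji}$.

**Lemma 4.2.** *TriCheb has error at most $\eta$ with probability at least $9/10$. Its expected time is $O\big(s^7d^7\min\{b^{d/2},\,b^{d/4}/\eta\}\big)$.*

*Proof.* By (1), $T_d(A)_{ji}=2\langle\varphi_l,\psi_m\rangle-T_{m-l}(A)_{ji}$, and the last term needs at most one query. The error bound follows from Lemma 3.2 and Chebyshev's inequality.

The two pushes cost $O(sb^a)$. If $a<m$, the excursions make $O(s^4m^6/\eta^2)$ lookups in expectation, each costing $O(smb^{m-a})$. In this case $b^{m-a}/\eta^2\le b^a$ by the choice of $a$. The total is therefore $O(s^5m^7b^a)$, and $b^a\le b^2\min\{b^{d/2},b^{d/4}/\eta\}$. ∎

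### 4.2 General Functions

The $d$-th Chebyshev coefficient of a function $g$ is $\alpha_d=\frac2\pi\int_0^\pi g(\cos\theta)\cos(d\theta)\,\mathrm d\theta$ for $d\ge1$. It is unchanged when we subtract a polynomial of degree below $d$. Hence
$$|\alpha_d|/2\le E_{d-1}(g)\le\sum_{t\ge d}|\alpha_t|.\tag4$$

*Proof of Theorem 4.1.* Let $p=\sum_{d\le D}\alpha_dT_d$ be within $\varepsilon$ of $f$. For $1\le d\le D$ we have $E_{d-1}(f)>\varepsilon$, so (4) gives $|\alpha_d|\le2E_{d-1}(p)\le4E_{d-1}(f)$.

Estimate each $T_d(A)_{ji}$ with $\alpha_d\ne0$ within $\eta_d=\min\{1,\varepsilon/(D|\alpha_d|)\}$. Taking medians of the real and imaginary parts of $O(\log 2D)$ runs with accuracy $\eta_d/2$ makes all estimates correct with probability $9/10$. Their linear combination is then within $\varepsilon$ of $p(A)_{ji}$.

Since $1/\eta_d\le4DE_{d-1}(f)/\varepsilon$, Lemma 4.2 gives the claimed time in expectation. Aborting after ten times this bound makes it a worst-case bound. ∎

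## 5 Hiding Signs Between Two Trees

Both lower bounds reduce from the game below. Its parameters are integers $b\ge2$, $h\ge1$, $k\ge1$ and $0\le a\le h-1$. Put
$$M=b^a,\qquad N=b^{h-a},\qquad\ell=2(h-1)+k.$$

**The core.** Take a left and a right complete $b$-ary tree, each with levels $0,\dots,h-1$. Give each bottom vertex on the right $b$ half-edges, called *stubs*. Give each bottom vertex on the left $b$ paths of $k-1$ edges, each ending in a stub.

Each side has $M$ subtrees rooted at level $a$, with $N$ stubs each. For each $c\in\{1,\dots,M\}$, match the stubs of the $c$-th left subtree with those of the $c$-th right subtree, uniformly and independently. A matched pair of stubs is an edge, called a *weld*. The path of $k$ edges between two bottom vertices that contains it is a *link*. The two roots are at distance $\ell$.

**The completion.** We hang infinite trees on the core to make it regular, in one of two ways.

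- In the *plain* version, every vertex has $b+1$ ports, all of one type.
- In the *layered* version, $k=1$ and the core is directed from the left root to the right root. Every vertex has $b$ in-ports and $b$ out-ports.

At each vertex, the ports of each type are numbered by an independent uniform permutation. Each root has one non-core port designated as its parent port. In the layered version, this is an in-port on the left and an out-port on the right.

*Cell* $c$ consists of the two $c$-th subtrees, their links, and the trees hanging from them, except those at parent ports. The core vertices of level at most $a$ are *top vertices*.

**Labels.** Let $\Gamma=\{\pm1\}$ in the plain version, and let $\Gamma$ be the group of $2b$-th roots of unity in the layered version. Each vertex has a phase $\gamma_x\in\Gamma$. It is $1$ at top vertices and is independent and uniform elsewhere.

An edge $e$ from $x$ to $y$ has label $\overline{\gamma_x}\,\nu_e\,\gamma_y$, where $\nu_e=1$ unless $e$ is a weld. For a weld in cell $c$, we set $\nu_e=\sigma_c\xi_e$. Here $\sigma_c\in\{\pm1\}$ is the *sign* of the cell. The factor $\xi_e\in\Gamma$ is a fixed function of the port numbers along the shortest root-to-root path through $e$, including the two parent ports.

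**The player.** The player starts out knowing the top vertices, the edges between them, the port numbers of these edges, and the parent ports of the roots. A *probe* at a known vertex returns, for each port, the neighbor, the port number at the other end, and the label. The neighbors become known. The player recognizes vertices that it has met before, but learns nothing else about them. We assume that no vertex is probed twice.

**Theorem 5.1.** *Let $0<\eta<\Delta$. Suppose that for every $a$ we have a real quantity $X$, determined by the graph and the signs, such that for every graph:*

1. *Flipping one sign changes $X$ by at most $6\Delta/M$.*
2. *If the signs are independent with mean $\zeta\beta$, where $\zeta=\pm1$ and $0<\beta\le1$, then $\zeta\,\mathbb E[X]\ge\beta\Delta$.*

*Then, for some $a$ and some distribution of the signs, estimating $X$ within $\eta$ with probability $0.61$ requires*
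$$\Omega\Big(\frac{\min\{b^h,\ b^{h/2}\Delta/\eta\}}{b^2\sqrt\ell}\Big)$$
*probes.*

The *arrival port* of a known vertex in a cell is the port through which it was discovered. For the two top vertices of the cell, it is the parent port. The cell *breaks* when a probe in it returns, through non-arrival ports, a known vertex or the same vertex twice. The main ingredient is that breaking a cell is expensive.

**Lemma 5.2.** *Let $t_0=\sqrt{N/(54b^3\ell)}$. For all signs, every cell $c$, and every player with a bounded number of probes,*
$$\Pr[c\text{ breaks}]\le\frac6{t_0}\,\mathbb E[\text{number of probes in }c].$$

### 5.1 Proof of Theorem 5.1

Choose the largest $a\le h-1$ with $M\le(\Delta/\eta)^2$, and let $\beta=\min\{1,60/\sqrt M\}$. Draw $\zeta=\pm1$ uniformly, and then draw independent signs with mean $\zeta\beta$.

If $\beta=1$, then $\zeta X\ge\Delta>\eta$. Otherwise, given the graph and $\zeta$, the Efron–Stein inequality gives $\operatorname{Var}X\le\frac M4(6\Delta/M)^2=9\Delta^2/M$. By Chebyshev's inequality, $\zeta X\ge\beta\Delta/2>\eta$ with probability at least $0.99$. So a player as in the theorem determines $\zeta$ with probability $0.6$. Suppose it makes at most $q$ probes.

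We simulate the player, reading $\sigma_c$ only when cell $c$ breaks. The simulator samples the graph, the port numbers and the phases outside the cells. Until a cell breaks, each edge discovered in it leads to a new vertex with a fresh uniform phase. Its label is therefore uniform and independent of everything else, and the simulator draws it directly. When the cell breaks, the simulator reads $\sigma_c$ and computes the unique phases consistent with the labels shown so far. It draws the remaining phases uniformly. This simulation is exact.

By Lemma 5.2, the simulator reads at most $6q/t_0$ signs in expectation. If we stop it before it reads more than $n=120q/t_0$ signs, it still succeeds with probability $0.55$.

The two laws of one sign have Bhattacharyya coefficient $\sqrt{1-\beta^2}$. For at most $n$ signs, the total variation distance is thus at most $\sqrt{1-(1-\beta^2)^{\lfloor n\rfloor}}\le\beta\sqrt n$. It must be at least $0.1$, so $n=\Omega(M)$. Hence
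$$q=\Omega(t_0M)=\Omega\big(b^{h/2}\sqrt M\big/\sqrt{b^3\ell}\big).$$
Finally, $\sqrt M\ge\min\{b^{h/2},\Delta/\eta\}/\sqrt b$ by the choice of $a$. ∎

### 5.2 Proof of Lemma 5.2

Fix the player's coins and all randomness outside the cell. Cutting the welds splits the cell into two fixed trees, its *sides*, each with $N$ stubs.

**An ideal run.** Answer every probe in the cell with new vertices, uniform arrival port numbers of the appropriate type, and uniform labels. This produces a forest $F$ with two roots, after some number $\tau$ of probes.

Given $F$, define a random map $\iota$ from its nodes to the two sides. The roots go to the two top vertices. At each probed node, match its non-arrival ports with the non-arrival half-edges of its image, by an independent uniform type-preserving bijection. A child whose port receives an ordinary edge goes to the other end of that edge. A child whose port receives a stub arrives through an independent uniform stub of the other side. In the latter case, call that edge of $F$ a *crossing*. Let $\tau^*$ be the first probe after which $\iota$ is not injective.

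**Coupling.** In the real game, labels are independent and uniform until the cell breaks. Sample the port numbers and the matching only when needed. To find the partner of a stub, draw uniform stubs until an unmatched one appears.

While $\iota$ is injective, these are the choices of the ideal run. Indeed, if a non-arrival stub of the probed vertex is already matched, that vertex has been reached twice. If the first partner drawn is already matched, its vertex is known. So the two runs can be coupled to agree until the answer to probe $\tau^*$. The cell then breaks only if $\tau^*\le\tau$, and the real player makes at least $\min\{\tau,\tau^*\}$ probes in it.

**Two fixed nodes.** Fix $F$, and suppose that $\iota(x)=\iota(y)$ for nodes $x\ne y$. Then some crossing lies on exactly one of their two root paths. Otherwise, either their images lie on different sides, or the path from $x$ to $y$ maps to a closed non-backtracking walk in a tree.

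By symmetry, it suffices to bound the probability of the following event: $\iota(x)=\iota(y)$, and the last crossing $e$ above $x$ is not above $y$.

Fix $e$, and let $m$ be the distance in $F$ from its lower end to $x$. Condition on all choices except the stub drawn for $e$ and the choices below $e$. This determines $z=\iota(y)$. The drawn stub $w$ must be at distance $m$ from $z$, and the path to $x$ must follow the geodesic from $w$ to $z$.

Let $r(w,z)$ be the distance from the vertex of $w$ to the core vertex nearest to $z$. Each step follows the geodesic with probability at most $1/b$. The only exception is a layered step that leaves through a port of the arrival type, which has probability $1/(b-1)\le2/b$. A geodesic has at most one such step within the core. So the geodesic is followed with probability at most $2b^{-r(w,z)}$.

Different choices of $e$ have different $m$. Summing over $e$, the event has probability at most
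$$\max_z\frac1N\sum_w2b^{-r(w,z)}\le\frac{2\ell\cdot2(b+1)}N\le\frac{6b\ell}N.$$
Here we used that $r$ takes at most $2\ell$ values, and that at most $(b+1)b^r$ stubs have a given value $r$.

**Conclusion.** After $t\ge1$ probes, $F$ has at most $3bt$ nodes. A union bound over ordered pairs gives $\Pr[\tau^*\le t\mid F]\le(t/t_0)^2$.

The lemma is trivial if $t_0<2$. Otherwise let $t_1=\lfloor t_0/2\rfloor\ge t_0/4$ and $n=\min\{\tau,t_1\}$. Then
$$\Pr[\tau^*\le\tau\mid F]\le n/t_1\qquad\text{and}\qquad\mathbb E[\min\{\tau,\tau^*\}\mid F]\ge3n/4.$$
Averaging over $F$ proves the lemma. ∎

### 5.3 From Probes to Row Queries

In our applications, $b\le s$ and $\ell\le D$, so the core has size $s^{O(D)}$. To obtain a finite graph, we replace the hanging trees by *filler* vertices with random port numbers and phases.

- In the layered version, the core has $2h$ layers. Pad each layer to $n_0$ vertices. Match the free out-ports of each layer uniformly with the free in-ports of the next. The in-ports of the first layer and the out-ports of the last stay open.
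- In the plain version, the core is bipartite. Add $n_0$ vertices to each part, and take a uniform maximum matching between the free ports of the two parts. Delete parallel filler edges.

Filler edges may carry any values $\nu_e\in\Gamma$ that do not depend on the phases. The rows of the matrices built below are named by a uniform injection into $\{1,\dots,n_1\}$. Unused names are zero rows.

Expose the filler matching one edge at a time. During the first $s^{O(D)}$ exposures, each edge leads to a new filler vertex except with probability $s^{O(D)}/n_0$. As long as this happens, the answers are distributed as in the infinite graph, because the fresh phases mask $\nu_e$. In the layered version, the player simply ignores what lies beyond the open ports. Similarly, a query to a name not yet seen returns a zero row except with probability $s^{O(D)}n_0/n_1$.

Take $n_0$, and then $n_1$, to be sufficiently large fixed powers of $s^D$. Suppose that each row named to the algorithm can be computed with two probes. Then an algorithm with $q\le s^D$ queries gives a player with $2q$ probes, whose success probability is lower by at most $0.01$. All our lower bounds are below $s^D$, so the restriction on $q$ is harmless.

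## 6 Lower Bound at Every Accuracy

**Theorem 6.1.** *For $s\ge4$, we have $R_s(f,\varepsilon/2)\gtrsim\Phi_{\lfloor s/2\rfloor}(f,\varepsilon)$.*

The following lemma is a form of the tridiagonal construction of [MS24]. We include a short proof.

**Lemma 6.2.** *Let $d\ge1$ and $E_{d-1}(f)>0$. There is a real symmetric tridiagonal matrix $J$ with zero diagonal, $\|J\|\le1$ and size at most $d+3$, such that $|f(J)_{d',0}|\ge E_{d-1}(f)/2$ for some $d'\in\{d,d+1\}$. Here indices start at $0$.*

*Proof.* The even or the odd part $g$ of $f$ has $E_{d-1}(g)\ge E_{d-1}(f)/2$. Choose $d'$ with the parity of $g$. Let $V$ be the space of polynomials of that parity and degree below $d'$, and let $r=\dim V=\lfloor d'/2\rfloor$. The distance $E$ from $g$ to $V$ on $[0,1]$ is at least $E_{d-1}(g)$.

We use the characterization of best approximations [Che66, Chapter 3]. There are at most $r+1$ points of $[0,1]$ at which the optimal error equals $\chi E$, with $\chi=\pm1$, and a probability measure on them under which $\chi$ is orthogonal to $V$. If $g$ is odd, then $0$ is not among these points. Symmetrize the measure about $0$ to obtain $\mu$, and extend $\chi$ with the parity of $g$. Then $\chi$ is a unit vector in $L^2(\mu)$, it is orthogonal to $V$, and $\int f\chi\,\mathrm d\mu=E$.

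Let $P_0=1,P_1,\dots$ be the orthonormal polynomials of $\mu$. The functions with the parity of $g$ form a space of dimension at most $r+1$, spanned by the $P_t$ of that parity. Hence $\chi=\pm P_{d'}$.

Let $J$ be multiplication by $x$ in the basis $(P_t)$. It is tridiagonal, has norm at most $1$, and has zero diagonal by symmetry. Its size is at most $2r+2$, and $f(J)_{d',0}=\int fP_{d'}\,\mathrm d\mu=\pm E$. ∎

*Proof of Theorem 6.1.* Let $b=\lfloor s/2\rfloor$, and let $d$ attain the maximum in $\Phi_b(f,\varepsilon)$. Since $E_0(f)>\varepsilon$, one query is needed already for $1\times1$ matrices. This settles $d=1$. Otherwise, use the finite layered graph with $h=\lfloor d/2\rfloor$.

A *wire* is an edge or an open port. Layer $t$ defines a unitary matrix $W_t$ from its incoming to its outgoing wires, as follows. Let $\omega$ be a primitive $b$-th root of unity. Each vertex sends in-port $u$ to out-port $u'$ with amplitude $\omega^{uu'}/\sqrt b$, multiplied by the label at $u'$. Open ports have label $1$.

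Let $x$ and $y$ be the wires at the parent ports of the left and right roots. There is exactly one directed path from $x$ to $y$ through each weld $e$, and there are no others. Its amplitude has modulus $b^{-h}$, and the vertex phases cancel along it. Choose $\xi_e$ to cancel its powers of $\omega$. Then
$$(W_{2h}\cdots W_1)_{yx}=\frac1M\sum_c\sigma_c.$$

Take $J$ and $d'$ from Lemma 6.2, and put $W_t=I$ for $t>2h$. Define
$$A=\sum_{t\ge1}J_{t,t-1}\big(e_te_{t-1}^{*}\otimes W_t+e_{t-1}e_t^{*}\otimes W_t^{*}\big).$$
Each row has at most $2b\le s$ nonzero entries and is determined by probing the ends of one wire. Conjugating by the block-diagonal matrix with blocks $W_t\cdots W_1$ turns $A$ into $J\otimes I$. Thus $\|A\|\le1$. Since $d'\ge2h$, the indices $i=(0,x)$ and $j=(d',y)$ satisfy
$$f(A)_{ji}=f(J)_{d',0}\cdot\frac1M\sum_c\sigma_c.$$

Up to a known sign, this quantity satisfies both conditions of Theorem 5.1 with $\Delta=|f(J)_{d',0}|\ge E_{d-1}(f)/2>\varepsilon/2$. Apply that theorem with $\eta=\varepsilon/2$, together with Section 5.3. The bound follows since $h\ge(d-1)/2$. ∎

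## 7 Lower Bound with the Exact Base

**Theorem 7.1.** *For $s\ge3$, we have $R_s(f,2\varepsilon)\gtrsim\Phi_{s-1}(f,200sD^3\varepsilon)$, even for real symmetric matrices.*

We use the plain graph with $b=s-1$ and $\xi_e=1$. Let $i$ and $j$ be its two roots. Give a walk of length $t$ the *weight* $b^{-t/2}$, and put
$$\delta=b^{1-k/2},\qquad\theta=(b-1)h\,b^{-k/2}.$$
The first lemma counts walks in the infinite graph. The second controls the norm of the finite graph.

**Lemma 7.2.** *For odd $r$, the non-backtracking walks from $i$ to $j$ that traverse links $r$ times have total weight $\delta\theta^{r-1}$. For each $n\le r$, those whose $n$-th link lies in a given cell carry a $1/M$ fraction of this weight. If $\theta<1$, then every signed adjacency matrix of a finite subgraph has norm at most $2\sqrt b$.*

**Lemma 7.3.** *Let $\theta<1$, and let $B$ be the matrix of labels of the finite graph, divided by $2\sqrt b$. The filler values $\nu_e$ can be chosen so that, with probability at least $0.99$, the finite graph agrees with the infinite one up to distance $2D$ from the core, and $\|B\|\le1+\pi^2/(32D^2)$.*

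### 7.1 Proof of Theorem 7.1

Fix $d\ge1$ with $E:=E_{d-1}(f)>200sD^3\varepsilon$. Then $d\le D$. We must prove a lower bound of $\min\{b^{d/2},b^{d/4}E/\varepsilon\}$, up to polynomial factors.

**Rescaling.** Let $p$ have degree $D$ and be within $\varepsilon$ of $f$, so that $E_{d-1}(p)\ge E/2$. Put $1/\lambda=1+\pi^2/(32D^2)$ and $\tilde p(x)=p(\lambda x)$. On passing from $[-1,1]$ to $[-1/\lambda,1/\lambda]$, the uniform norm of a polynomial of degree at most $D$ grows by at most $T_D(1/\lambda)\le\cosh(\pi/4)<2$. Hence $E_{d-1}(\tilde p)\ge E/4$.

Our input is $A=\lambda B$. On the event of Lemma 7.3, it has norm at most $1$. An estimate of $f(A)_{ji}$ within $2\varepsilon$ is then an estimate of $X=\tilde p(B)_{ji}$ within $3\varepsilon$.

**Expanding in walks.** Let $Q_t=U_t-U_{t-2}/b$, where terms with negative index are omitted. In a $(b+1)$-regular signed graph, the matrices $S_t$ of signed counts of non-backtracking walks satisfy $S_2=S_1^2-(b+1)I$ and $S_{t+1}=S_1S_t-bS_{t-1}$ for $t\ge2$. Hence $Q_t(B)_{ji}=b^{-t/2}(S_t)_{ji}$ for $t\le D$.

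Write $\tilde p=\sum_t\alpha_tQ_t$, with $\alpha_t=0$ for $t>D$. Then
$$X=\sum_W\alpha_{|W|}\,b^{-|W|/2}\,\sigma(W).\tag5$$
The sum is over non-backtracking walks $W$ from $i$ to $j$, and $\sigma(W)$ is the product of the signs of the links traversed. We take (5) as the definition of $X$ in the game.

**Choosing the parameters.** Let $\ell\in[d,D]$ maximize $|\alpha_\ell|$. Replacing $f$ by $-f$ if necessary, assume $\alpha_\ell>0$. Since $|Q_t|\le2t$ on $[-1,1]$ for $t\ge1$, we have $E/4\le2D^2\alpha_\ell$.

Let $k$ be the least integer with the parity of $\ell$ and $b^{k/2}\ge4b\ell$. Then $b^{k/2}<4b^2\ell$. If $k>\ell$, then $b^{d/2}<4b^2D$, and the trivial bound of one query suffices. Otherwise let $h=(\ell-k)/2+1\le\ell$. Then $\theta\le1/4$ and $\delta>1/(4bD)$. Consequently,
$$\Delta:=\frac{\alpha_\ell\delta}2>\frac E{64bD^3}>3\varepsilon.$$

**Checking the conditions.** By Lemma 7.2, flipping one sign changes $X$ by at most
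$$\frac{2\alpha_\ell\delta}M\sum_{r\text{ odd}}r\theta^{r-1}\le\frac{3\alpha_\ell\delta}M=\frac{6\Delta}M.$$

Now let the signs be independent with mean $\zeta\beta$. The walks with one link have length $\ell$ and contribute $\zeta\beta\alpha_\ell\delta$ in expectation. Every other walk is longer and uses some cell an odd number of times, so $|\mathbb E\,\sigma(W)|\le\beta$. Therefore
$$\zeta\,\mathbb E[X]\ge\beta\alpha_\ell\delta\,(1-\theta^2-\theta^4-\cdots)\ge\beta\Delta.$$

By Section 5.3 and Lemma 7.3, a correct algorithm gives a player with success probability at least $2/3-0.02>0.61$. Apply Theorem 5.1 with $\eta=3\varepsilon$. The bound follows since $b^h=\delta b^{\ell/2}\ge b^{d/2}/(4bD)$. ∎

### 7.2 Proof of Lemma 7.2

A non-backtracking walk between core vertices never enters a hanging tree. From $i$, it descends to one of the $b^h$ links, with weight $b^{-(h-1)/2}$. Each link contributes $b^{-k/2}$, and the final ascent to $j$ contributes $b^{-(h-1)/2}$.

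Between two links, the walk climbs $t\in\{0,\dots,h-1\}$ levels and descends again. There are $(b-1)b^t$ ways to do this, each of weight $b^{-t}$. So these connections have total weight $(b-1)h$ from every link, in either direction.

Fix the $n$-th link and sum forward and backward from it. The result is
$$b^{-(h-1)}\,b^{-rk/2}\,\big((b-1)h\big)^{r-1}=b^{-h}\delta\theta^{r-1},$$
whichever link we fix. This proves the first two claims.

The norm bound is the easy direction of Grigorchuk's cogrowth formula [Gri80]. Let $\Psi(x)>0$ be the total weight of the non-backtracking walks from $i$ to $x$. It is finite: walks ending just after their $r$-th link have total weight $O(\theta^r)$ as $r$ grows, and each extends to $x$ in at most one way without completing another link.

The non-backtracking walks from $i$ form the universal cover of the graph. In this cover, the neighbors of a nonempty walk have total weight $\sqrt b+b/\sqrt b$ times its own. For the empty walk, the factor is $(b+1)/\sqrt b\le2\sqrt b$. Hence $\sum_{y\sim x}\Psi(y)\le2\sqrt b\,\Psi(x)$, and the Schur test gives the claim. ∎

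### 7.3 Proof of Lemma 7.3

Let $H=2D$. Expose the $s^{O(D)}$ filler edges that have an endpoint at distance less than $H$ from the core. By Section 5.3, with probability $0.99$ they form the first $H$ levels of the hanging trees. Assume that this holds.

Marcus, Spielman and Srivastava [MSS15] proved that every bipartite graph of maximum degree at most $b+1$ has a signing whose adjacency matrix has norm at most $2\sqrt b$. Let $(\nu_e)$ be such a signing of the filler edges. The phases act by conjugation and do not affect norms.

We combine the two norm bounds by IMS localization [CFKS87]. Put
$$\vartheta(x)=\frac\pi2\min\{1,\operatorname{dist}(x,\text{core})/H\}.$$
Let $\chi_1$ and $\chi_2$ be the diagonal matrices with entries $\cos\vartheta(x)$ and $\sin\vartheta(x)$. Comparing entries gives
$$B=\chi_1B\chi_1+\chi_2B\chi_2+\Big(1-\cos\frac\pi{2H}\Big)B',$$
where $B'$ keeps only the edges of the exposed trees.

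By Lemma 7.2, both $B'$ and the restriction of $B$ to the support of $\chi_1$ have norm at most $1$. The restriction to the support of $\chi_2$ has only filler edges, so it too has norm at most $1$. For a unit vector $v$, we get
$$|\langle v,Bv\rangle|\le\|\chi_1v\|^2+\|\chi_2v\|^2+\frac{\pi^2}{8H^2}=1+\frac{\pi^2}{32D^2}.\qquad∎$$

### 7.4 Proof of Corollary 1.1

For the first part, write $S=((\kappa+1)I-(\kappa-1)A)/(2\kappa)$. The spectral condition on $S$ is equivalent to $\|A\|\le1$, and $S^{-1}=f(A)$ for $f(x)=2\kappa/(\kappa+1-(\kappa-1)x)$.

The Chebyshev coefficients of $f$ are proportional to $\rho^d$ for $d\ge1$, where $\rho=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. By (4), $E_d(f)=\Theta(\rho^d)$, so $D=O(\log(1/\varepsilon))$. Substituting $\rho^d=\varepsilon^y$ gives $\Phi_{s-1}(f,\varepsilon)=\Theta(\varepsilon^{-\gamma})$, where
$$\gamma=\max_{0\le y\le1}\min\Big\{\frac{\mu y}2,\ 1-y+\frac{\mu y}4\Big\}=\max\Big\{\frac\mu4,\ \frac{2\mu}{\mu+4}\Big\}.$$
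Theorems 4.1 and 7.1 therefore match up to polylogarithmic factors.

For the second part, the nonzero Chebyshev coefficients of $\cos(tx)$ and $\sin(tx)$ are $\pm2J_d(t)$ for $d\ge1$, where $J_d$ is the Bessel function. We use two standard facts. For fixed $c>1$, these values decay exponentially in $d$ when $d\ge ct$. They are $\Theta(t^{-1/3})$ when $|d-t|\le2$.

By (4), the first fact gives $D\le t+o(t)$, and Theorem 4.1 gives the upper bound. The second gives $E_{d-1}(\cos(tx))=\Omega(t^{-1/3})$ for some $d\ge t-2$. For large $t$, this exceeds $200sD^3t^{-C}$. Theorem 7.1 now gives the lower bound, since $\cos(tA)$ is the real part of $e^{\mathrm itA}$ for real $A$. ∎

## A Extension to General Vectors and Traces

Assume $|f|\le1$. As in Section 4.2, it suffices to handle each $T_d$ with accuracy $\varepsilon/(4D)$.

Suppose $u$ and $v$ are unit vectors whose entries we can read, and whose coordinates we can sample with probabilities $|u(x)|^2$ and $|v(x)|^2$. Sampling lets us start an excursion. A lookup at $x$ is answered by $\mathrm{Push}(x,\lceil d/2\rceil)$, since $\psi_t(x)=\langle T_t(A)e_x,u\rangle$. Lemma 3.2 then estimates both terms that (1) gives for $\langle v,T_d(A)u\rangle$. So we can estimate $\langle v,f(A)u\rangle$ within $2\varepsilon$ in time $\lesssim(s-1)^{D/2}/\varepsilon^2$. This halves the exponent of [GL22] whenever both vectors can be sampled, for instance when $u=v$.

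For the normalized trace, choose $i=j$ uniformly, push with radius $\lceil m/2\rceil$, and run one excursion. By Lemma 3.2 and (1), this gives an unbiased estimate of the normalized trace of $T_d(A)$ with variance $O(s^2d^5)$. Averaging estimates the normalized trace of $f(A)$ within $2\varepsilon$ in time $\lesssim(s-1)^{D/4}/\varepsilon^2$, compared with $s^D/\varepsilon^2$ in [EHL25].

We do not prove matching lower bounds for these two extensions.
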